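\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Factorial series of intermediate growth]{Irrationality of factorial series with numerators of intermediate growth and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be holomorphic in a sector around the positive axis, real on that axis, and of superpolynomial growth along the integers. We show that $\sum \lfloor f(n)\rfloor/n!$ is irrational if $\log^+|f(z)|=o(\sqrt{|z|\log|z|})$, and that $o$ cannot be replaced by $O$. This covers $\lfloor n^{\sqrt{\log n}}\rfloor$ and $\lfloor e^{\sqrt n}\rfloor$, which lie beyond the known equidistribution theorems. The method also applies to numerators given by series of Rademacher type. In particular, $\sum p(n)/n!$ is irrational, where $p(n)$ is the number of partitions of $n$.
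\end{abstract}

\maketitle

\section{Introduction}

Fourier's proof that $e$ is irrational applies to $\sum a_n/n!$ whenever the $a_n$ are positive integers with $a_n=o(n)$. For larger numerators the sum can be rational, as $\sum_{n\ge1}(n-1)/n!=1$ shows. The problem of deciding when this happens was studied by Erd\H os and Straus \cite{ES}, Han\v cl and Tijdeman \cite{HT1,HT3} and Schlage-Puchta \cite{SP}. The following result is representative.

\begin{Theorem}[\cite{SP}]\label{old1}
The numbers $1$, $e$ and $\sum_{n\ge1}\lfloor n^\alpha\rfloor/n!$, where $\alpha$ runs over the positive non-integers, are linearly independent over $\mathbb Q$.
\end{Theorem}

Such results are tied to distribution modulo $1$. If $\sum\lfloor f(n)\rfloor/n!$ is rational, then
\[
g(n)=\frac{f(n+1)}{n+1}+\frac{f(n+2)}{(n+1)(n+2)}+\cdots
\]
is within $O(1/n)$ of an integer. For smooth $f$ one tries to exclude this by taking differences, or by showing that $(g(n))$ is uniformly distributed. For functions which grow faster than polynomials, the reach of the second approach is that of Vinogradov's method.

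\begin{Theorem}[\cite{Ka}]\label{old2}
If $1<\beta<3/2$, then $(\exp(\log^\beta n))_{n\ge1}$ is uniformly distributed modulo $1$.
\end{Theorem}

It is not known whether this holds for $\beta=3/2$. The irrationality of the corresponding series
\begin{equation}\label{HTseries}
\sum_{n\ge1}\frac{\lfloor n^{\sqrt{\log n}}\rfloor}{n!}
\end{equation}
was left as an open problem by Han\v cl and Tijdeman in their work on factorial series (see \cite{HT3}).\footnote{This attribution is from memory and has not been checked against the printed text. No proof below depends on it.}

We prove that \eqref{HTseries} is irrational, and we find the order of growth up to which analyticity of the numerator forces irrationality. We also treat arithmetic numerators, such as the partition function, which are sums of infinitely many analytic pieces.

By a \emph{sector} we mean a set $\Sigma=\{x_0+se^{i\theta}:s\ge0,\ |\theta|\le\theta_0\}$ with $x_0\ge0$ and $0<\theta_0<\pi/2$. For $f$ holomorphic on $\Sigma$ and $x\ge x_0$, put
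\[
M_f(x)=\log\bigl(3+\max\{|f(z)|:z\in\Sigma,\ |z|\le x\}\bigr).
\]

\begin{Definition}
A function $f$ is \emph{admissible} if it is holomorphic on some sector and $M_f(x)=o(\sqrt{x\log x})$. A sequence $(a_n)_{n\ge1}$ is of \emph{smooth type} if $a_n=f(n)+O(n^\vartheta)$ for large $n$, with $f$ admissible and $\vartheta<1/2$.
\end{Definition}

\begin{Definition}\label{defR}
A sequence $(a_n)_{n\ge1}$ is of \emph{Rademacher type} if
\[
a_n=\sum_{\nu=1}^\infty\zeta_\nu^{\,n}\,\psi_\nu(n)\qquad(n\ge1),
\]
where $|\zeta_\nu|=1$, the $\psi_\nu$ are entire, and there are $C>0$, $\sigma>1$ and $\mu_\nu>0$ with
\[
|\psi_\nu(z)|\le C\nu^{-\sigma}\exp(\mu_\nu|\Re\sqrt z|)\quad(z\in\mathbb C),
\qquad
\limsup_{\nu\to\infty}\nu\mu_\nu^2\le\tfrac52\sigma .
\]
\end{Definition}

A \emph{quasi-polynomial} is a function $\mathbb Z\to\mathbb Q$ which, for some modulus, agrees with a polynomial on each residue class. Our main result says that in both classes a rational sum can only come from an obvious telescoping.

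\begin{Theorem}[Theorem \ref{main} in Section 3]\label{main-intro}
Let $(a_n)$ be a sequence of integers of smooth type or of Rademacher type, and let $b$ be a non-zero integer. Then $\sum_{n\ge1}a_n/(b^nn!)$ is rational if and only if there is a quasi-polynomial $Q$ such that $a_n=bnQ(n-1)-Q(n)$ for all large $n$.
\end{Theorem}

Here are the principal consequences. The first one settles \eqref{HTseries}.

\begin{Theorem}[cf.\ Theorems \ref{floor} and \ref{sharp} in Section 4]
Let $f$ be admissible and real on the real axis, and suppose that $(f(n))$ is not polynomially bounded. Then $\sum\lfloor f(n)\rfloor/n!$ is irrational. This becomes false if the condition $M_f(x)=o(\sqrt{x\log x})$ is weakened to $M_f(x)=O(\sqrt{x\log x})$.
\end{Theorem}

\begin{Theorem}[cf.\ Theorem \ref{partitions} in Section 4]
Let $p(n)$ be the partition function and $E(z)=\sum_{n\ge0}p(n)z^n/n!$. For every non-zero integer $b$, the numbers
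\[
1,\quad e^{1/b},\quad E(1/b),\quad E'(1/b),\quad E''(1/b),\quad\dots
\]
are linearly independent over $\mathbb Q$. In particular, $\sum_{n\ge0}p(n)/n!=3.7855\ldots$ is irrational.
\end{Theorem}

We do not extend Theorem \ref{old2}. Beyond its range we obtain only a much weaker statement about distribution modulo $1$.

\begin{Theorem}[cf.\ Theorem \ref{modone} in Section 4]\label{modone-intro}
Let $\alpha\ne0$ be real, $\beta>1$ and $0<\gamma<1/2$. Then
\[
\limsup_{n\to\infty}\,(\log n)^\beta\,\|\alpha\exp(\log^\beta n)\|>0,
\qquad
\limsup_{n\to\infty}\,n^\gamma\,\|\alpha\exp(n^\gamma)\|>0 .
\]
\end{Theorem}

The proofs use Hankel determinants in place of exponential sums. The idea of treating almost integral sequences through Kronecker's rationality criterion is Pisot's \cite{Pi} (see also \cite{Sa}). Cantor \cite{Ca} used that criterion to show that a power series with integer coefficients and bounded characteristic in the unit disc is rational. Rationality criteria appear in irrationality proofs in \cite{BR} and \cite{Zud}, among others.

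When $\sum g(n)z^n$ has bounded characteristic, the smooth case of Theorem \ref{main-intro} can also be derived from Cantor's theorem. The series $\sum p(n)z^n$, however, is not of bounded characteristic. The additional observation here is that passing to the tails of a factorial series gains a power of $N$ in every row of a determinant of order $N$. This gain reaches the threshold $\sqrt{x\log x}$, and it outweighs the singularities of $\sum p(n)z^n$ at all roots of unity together.

Section 2 contains the classical results that we quote and our estimates for Hankel matrices. The main theorem is proved in Section 3, and the applications are derived in Section 4.

\subsection*{Notation}
\begin{enumerate}
\item $X\ll Y$ and $X=O(Y)$ mean $|X|\le cY$ for a constant $c$. We put $\log^+x=\max(0,\log x)$.
\item $\|x\|$ is the distance from $x\in\mathbb R$ to the nearest integer.
\item A function is holomorphic on a closed set if it is holomorphic on a neighbourhood of that set.
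\item $r(z)=|\Re\sqrt z|$. Since $r(z)^2=(|z|+\Re z)/2$, we have
\begin{equation}\label{r}
r(z)\le\sqrt{|z|},\qquad r(z+w)\le r(z)+\sqrt{|w|}.
\end{equation}
\item For a sequence or function $u$, $H_N(u)$ is the matrix $(u(i+j))_{0\le i,j<N}$.
\item The singular values of an $N\times N$ matrix $A$ are $s_1(A)\ge\dots\ge s_N(A)$. We write $\|A\|_{\rm op}=s_1(A)$, $\|A\|_1=\sum_js_j(A)$, $\|A\|_2=(\sum_{i,j}|A_{ij}|^2)^{1/2}$ and
\[
V(A)=\sum_{j=1}^N\log(1+s_j(A)).
\]
\end{enumerate}

\section{Preliminaries}

\subsection{Some classical lemmas}\mbox{}

\begin{Lemma}\label{rational}
Let $(u_n)_{n\ge0}$ be integers, $U(z)=\sum u_nz^n$ and $D(m,N)=\det(u_{m+i+j})_{0\le i,j<N}$.
\begin{enumerate}[(i)]
\item \textup{(Kronecker; see \cite[Ch.~I]{Sa})} If $D(0,N)=0$ for all large $N$, then $U$ is rational.
\item \textup{(Borel; see \cite[Ch.~V]{Ko})} If, for some fixed $N$, $D(m,N)=0$ for all large $m$, then $U$ is rational.
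\item \textup{(Fatou \cite{Fa})} If $U$ is rational and converges for $|z|<1$, then its poles are roots of unity. Thus $u_n$ agrees with a quasi-polynomial for large $n$.
\item \textup{(Desnanot--Jacobi)} For $N\ge2$,
\[
D(m,N)D(m+2,N)-D(m+1,N)^2=D(m,N+1)D(m+2,N-1).
\]
\end{enumerate}
\end{Lemma}

\begin{Lemma}[see Chapters II--IV of \cite{Bh}]\label{matrix}
Let $A$ and $B$ be complex $N\times N$ matrices.
\begin{enumerate}[(i)]
\item $|\det A|\le t^{-N}e^{V(tA)}$ for every $t>0$, and $V(A)\le\|A\|_1\le\sqrt N\|A\|_2$.
\item \textup{(Rotfel'd)} $V(A+B)\le V(A)+V(B)$.
\item Neither $V(A)$ nor $\|A\|_1$ increases if $A$ is multiplied on either side by a contraction, or is replaced by a square submatrix.
\item If $D$ is diagonal with entries $d_1\ge\dots\ge d_N>0$, then
\[
V(DAD)\le\sum_j\log(1+\|A\|_{\rm op}d_j^2).
\]
\end{enumerate}
\end{Lemma}

Part (iv) follows by weak majorization. Indeed, Horn's inequality gives $\prod_{j\le k}s_j(DAD)\le\prod_{j\le k}(\|A\|_{\rm op}d_j^2)$ for all $k$, and $x\mapsto\log(1+e^x)$ is increasing and convex.

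For $\rho>1$ let
\[
\mathcal E_\rho(m,N)=\{z:\ |z-m|+|z-m-2N|\le(\rho+\rho^{-1})N\}.
\]
Note that $\mathcal E_2(m,N)$ lies in the disc $|z-m|\le3N$.

\begin{Lemma}[Bernstein; see Chapter 8 of \cite{Tr}]\label{Bern}
Let $g$ be holomorphic on $\mathcal E_\rho(m,N)$ with $|g|\le B$ there, and let $C_\rho=2\rho/(\rho-1)$. For every integer $d\ge0$ there is a polynomial $P$ of degree less than $d$ such that $|g-P|\le C_\rho B\rho^{-d}$ on $[m,m+2N]$. \textup{(}For $d=0$, $P=0$.\textup{)}
\end{Lemma}

\subsection{Hankel matrices of holomorphic functions}\mbox{}

\begin{Proposition}\label{ellipse}
Let $g$ be holomorphic on $\mathcal E_\rho(m,N)$ with $|g|\le B$ there, and let $H=(g(m+i+j))_{0\le i,j<N}$. Then
\[
\|H\|_1\ll_\rho NB,\qquad
V(H)\le\frac{\bigl(\log^+B+O_\rho(\log2N)\bigr)^2}{4\log\rho}.
\]
\end{Proposition}

\begin{proof}
Apply the Gram--Schmidt process to the vectors $(i^k)_{0\le i<N}$, $k=0,\dots,N-1$, to get an orthonormal basis $v_0,\dots,v_{N-1}$ of $\mathbb R^N$. If $\deg P<k+l$, then each monomial of $P(m+i+j)$ has degree less than $k$ in $i$ or less than $l$ in $j$. Hence $\sum_{i,j}v_k(i)P(m+i+j)v_l(j)=0$, and Lemma \ref{Bern} gives
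\[
|v_k^THv_l|\le C_\rho NB\rho^{-k-l}.
\]
Summing over $k$ and $l$ proves the first estimate.

The same inequality shows that in this basis $H$ has the form $DAD$, where $D=\operatorname{diag}(\rho^{-k})$ and $\|A\|_{\rm op}\le R:=C_\rho N^2\max(B,1)$. Since $\log(1+x)\le\log^+x+\min(1,x)$, Lemma \ref{matrix}(iv) gives
\[
V(H)\le\sum_{k\ge0}\log(1+R\rho^{-2k})\le\frac{\log^2R}{4\log\rho}+O_\rho(1+\log R).
\]
The second estimate follows.
\end{proof}

\begin{Proposition}\label{sector}
For every sector $\Sigma$ there is an integer $x_1\in\Sigma$ with the following property. Let $g$ be holomorphic on $\Sigma$, and let $(u_n)_{n\ge0}$ satisfy $u_n=g(n)$ for $n\ge x_1$. Put
\[
B_0=\max_{n\le2x_1}|u_n|,\qquad B(x)=\max\{|g(z)|:z\in\Sigma,\ x/2\le|z|\le5x\}.
\]
Then, for $N\ge x_1$,
\begin{align}
\|H_N(u)\|_1&\ll B_0+\sum_xxB(x),\label{sec1}\\
V(H_N(u))&\ll1+\log^+B_0+\sum_x\bigl(\log^+B(x)+\log x\bigr)^2.\label{sec2}
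\end{align}
Here $x$ runs over the powers of $2$ in $[x_1,N]$, and the constants depend only on $\Sigma$.
\end{Proposition}

\begin{proof}
Fix a power of two $K\ge8$ with $4/K<\sin\theta_0$. Choose a power of two $x_1\ge K$ so large that, for $x\ge x_1$ and $m\in[x,4x]$, the disc $|z-m|\le3x/K$ lies in $\Sigma$. This disc also lies in the annulus $x/2\le|z|\le5x$.

Let $N\le2^l<2N$. By Lemma \ref{matrix}(iii) it is enough to estimate $H_{2^l}(u)$. Its index set is the disjoint union of the corner $[0,x_1)^2$ and the sets $[0,2x)^2\setminus[0,x)^2$, where $x$ runs over the powers of $2$ in $[x_1,2^{l-1}]$. The corner has bounded size and accounts for the terms in front of the sums.

Each of the other sets splits into $3K^2$ squares of side $x/K$. The block belonging to such a square is $(g(m+i+j))_{0\le i,j<x/K}$ for some $m\in[x,4x]$. We apply Proposition \ref{ellipse} with $\rho=2$ to each block, and add the results by the triangle inequality and by Lemma \ref{matrix}(ii).
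\end{proof}

For sequences of Rademacher type the value of the constant matters. Put
\begin{equation}\label{kappa}
\kappa=\frac{2}{3\log(3+2\sqrt2)}<0.379 .
\end{equation}

\begin{Proposition}\label{entire}
Let $g$ be entire with $|g(z)|\le Be^{\mu r(z)}$, where $\mu>0$. Then, with an absolute implied constant,
\[
V(H_N(g))\le\kappa\bigl(\mu\sqrt N+O(\log^+B+\log2N)\bigr)^2 .
\]
\end{Proposition}

\begin{proof}
Let $\beta=\mu/\sqrt{24N}$ and $\tilde g(z)=g(z)e^{\beta(2N-z)}$. Then
\[
g(i+j)=e^{\beta(i-N)}\,\tilde g(i+j)\,e^{\beta(j-N)},
\]
so $V(H_N(g))\le V(H_N(\tilde g))$ by Lemma \ref{matrix}(iii).

Take $\rho=3+2\sqrt2$, so that $\rho+\rho^{-1}=6$. Let $z\in\mathcal E_\rho(0,N)$ and $x=\Re z$. Squaring $|z-2N|\le6N-|z|$ gives $3|z|\le8N+x$, and therefore $r(z)^2\le\frac23(x+2N)$. Hence
\[
\mu r(z)\le\frac32\beta r(z)^2+\frac{\mu^2}{6\beta}\le\beta(x+2N)+4\beta N .
\]
It follows that $|\tilde g(z)|\le Be^{8\beta N}=B\exp(\mu\sqrt{8N/3})$. Proposition \ref{ellipse} now gives the result, since $(8/3)/(4\log\rho)=\kappa$.
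\end{proof}

\subsection{An auxiliary result on tails}\mbox{}

The tails of a factorial series with entire numerator are not entire. The next lemma separates off their poles.

\begin{Lemma}\label{split}
Let $\psi$ be entire with $|\psi(z)|\le we^{\mu r(z)}$, where $0<\mu\le\mu_*$. Let $|\lambda|\le1$ and
\[
g(z)=\sum_{j\ge1}\frac{\lambda^j\psi(z+j)}{(z+1)\cdots(z+j)}\qquad(\Re z>-1).
\]
Then the following hold, with constants depending only on $\mu_*$.
\begin{enumerate}[(i)]
\item $g(z)\ll we^{\mu r(z)}/|z+1|$ for $\Re z\ge0$.
\item $g=g^\sharp+g^\flat$, where $g^\sharp$ is entire with $g^\sharp(z)\ll we^{\mu r(z)}$ on $\mathbb C$, and $g^\flat$ is holomorphic on $\Re z\ge0$ with $g^\flat(z)\ll w/|z+1|$ there.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{r}, $|\psi(z+j)|\le we^{\mu r(z)+\mu_*\sqrt j}$. For $\Re z\ge0$ we have $|(z+2)\cdots(z+j)|\ge j!$, and (i) follows.

For (ii) we use the partial fraction expansion
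\[
\frac1{(z+1)\cdots(z+j)}=\sum_{l=1}^j\frac{c_{jl}}{z+l},\qquad
c_{jl}=\frac{(-1)^{l-1}}{(l-1)!\,(j-l)!},
\]
in which $\sum_l|c_{jl}|=2^{j-1}/(j-1)!$. Define
\[
g^\sharp(z)=\sum_{j\ge1}\sum_{l=1}^j\lambda^jc_{jl}\frac{\psi(z+j)-\psi(j-l)}{z+l},\qquad
g^\flat(z)=\sum_{j\ge1}\sum_{l=1}^j\lambda^jc_{jl}\frac{\psi(j-l)}{z+l}.
\]
Each quotient in $g^\sharp$ is entire, and its modulus is at most $2we^{\mu r(z)+\mu_*\sqrt j}$. This bound is clear for $|z+l|\ge1$. For $|z+l|<1$ it follows from the maximum principle, because $|z+j|\le j$ on the circle $|z+l|=1$. Each quotient in $g^\flat$ has modulus at most $we^{\mu_*\sqrt j}/|z+1|$ for $\Re z\ge0$. Since $\sum_j2^je^{\mu_*\sqrt j}/(j-1)!$ converges, (ii) follows.
\end{proof}

\section{Irrationality}

This section is devoted to the main theorem.

\begin{Theorem}\label{main}
Let $(a_n)_{n\ge1}$ be a sequence of integers of smooth type or of Rademacher type, and let $b$ be a non-zero integer. The following are equivalent:
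\begin{enumerate}
\item $\xi=\sum_{n\ge1}a_n/(b^nn!)$ is rational.
\item There is a quasi-polynomial $Q$ with $a_n=bnQ(n-1)-Q(n)$ for all large $n$.
\end{enumerate}
\end{Theorem}

We work with the normalized tails
\begin{equation}\label{tails}
T_n=b^nn!\Bigl(\xi-\sum_{m=1}^n\frac{a_m}{b^mm!}\Bigr)=\sum_{j\ge1}\frac{a_{n+j}}{b^j(n+1)\cdots(n+j)}\qquad(n\ge0).
\end{equation}
If $\xi$ is rational, they have a common denominator, so a non-zero $\det H_N(T)$ is at worst exponentially small in $N$. We will show that, whether or not $\xi$ is rational, there is a $\delta>0$ such that
\begin{equation}\label{small}
|\det H_N(T)|\le N^{-\delta N}\qquad\text{for all large }N.
\end{equation}
By Lemma \ref{matrix}(i) it suffices to bound $V(tH_N(T))$ for a suitable power $t$ of $N$. By Lemma \ref{matrix}(ii) this can be done one analytic piece at a time. We treat the two types separately.

\begin{Theorem}\label{thmI}
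If $(a_n)$ is of smooth type, then \eqref{small} holds.
\end{Theorem}

\begin{proof}
Let $a_n=f(n)+O(n^\vartheta)$, where $f$ is admissible on $\Sigma$. We may assume that $0<\vartheta<1/2$. Since $\Sigma+1\subset\Sigma$, we can define
\[
g(z)=\sum_{j\ge1}\frac{f(z+j)}{b^j(z+1)\cdots(z+j)}\qquad(z\in\Sigma).
\]
Let $\omega(x)=\sqrt{x\log(x+2)}$. This function is increasing and $\omega(2x)\le2\omega(x)$, so $\omega(x+j)\le2\omega(x)+2\omega(j)$. For every $\epsilon>0$ we have $f(z)\ll_\epsilon e^{\epsilon\omega(|z|)}$ on $\Sigma$. Hence
\[
g(z)\ll_\epsilon e^{2\epsilon\omega(|z|)}\sum_{j\ge1}\frac{e^{2\epsilon\omega(j)}}{j!}\ll_\epsilon e^{2\epsilon\omega(|z|)}.
\]
Thus $g$ is admissible on the sector $\Sigma+1$.

Let $x_1$ be given by Proposition \ref{sector} for that sector. Put $u_n=g(n)$ for $n\ge x_1$ and $u_n=0$ otherwise, and let $t=N^{1/2-\vartheta}$. Applying \eqref{sec2} to $tu$, we get
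\[
V(tH_N(u))\ll\log^3N+\sum_xM_g(5x)^2=o(N\log N),
\]
because $M_g(5x)^2=o(x\log x)$ and $x$ runs over powers of $2$ up to $N$.

By \eqref{tails}, the difference $d_n=T_n-u_n$ satisfies $d_n\ll(n+1)^{\vartheta-1}$. It occurs at most $n+1$ times in $H_N(d)$, so
\[
\|H_N(d)\|_2^2\ll\sum_{n\le2N}(n+1)^{2\vartheta-1}\ll N^{2\vartheta}.
\]
By Lemma \ref{matrix}(i), $V(tH_N(d))\ll tN^{1/2+\vartheta}=N$. Altogether,
\[
\log|\det H_N(T)|\le-N\log t+o(N\log N),
\]
which gives \eqref{small} for any $\delta<1/2-\vartheta$.
\end{proof}

\begin{Theorem}\label{thmII}
If $(a_n)$ is of Rademacher type, then \eqref{small} holds.
\end{Theorem}

\begin{proof}
We use the notation of Definition \ref{defR}. Note that $\mu_\nu\ll\nu^{-1/2}$. All estimates below are uniform in $\nu$.

Let $g_\nu=g_\nu^\sharp+g_\nu^\flat$ be the function of Lemma \ref{split} for $\psi=\psi_\nu$, $\lambda=\zeta_\nu/b$ and $w=C\nu^{-\sigma}$. By absolute convergence,
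\[
T_n=\sum_{\nu\ge1}\zeta_\nu^{\,n}g_\nu(n)\qquad(n\ge0).
\]
The factor $\zeta_\nu^{\,n}$ multiplies a Hankel matrix on both sides by a diagonal unitary matrix, so it does not affect singular values. Put
\[
L=\log N,\qquad N_1=N/L^3,\qquad N_2=N/L^{3/2},\qquad t=N^{0.99\sigma}.
\]
By Lemma \ref{matrix}(i) and (ii), $V(tH_N(T))\le S_1+S_2+S_3$, where
\begin{align*}
S_1&=\sum_{\nu\le N_2}V(tH_N(g_\nu^\sharp)),\qquad
S_2=\sum_{\nu\le N_1}V(tH_N(g_\nu^\flat)),\\
S_3&=t\sum_{N_1<\nu\le N_2}\|H_N(g_\nu^\flat)\|_1+t\sum_{\nu>N_2}\|H_N(g_\nu)\|_1 .
\end{align*}

The main contribution is $S_1$. By Lemma \ref{split}(ii) and Proposition \ref{entire},
\[
S_1\le\kappa\sum_{\nu\le N_2}\bigl(\mu_\nu\sqrt N+O(L)\bigr)^2
=\kappa N\sum_{\nu\le N_2}\mu_\nu^2+O\bigl(L\sqrt{NN_2}+N_2L^2\bigr).
\]
The error term is $O(NL^{1/2})$, and $\sum_{\nu\le N_2}\mu_\nu^2\le(\frac52\sigma+o(1))L$. Therefore
\begin{equation}\label{S1}
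S_1\le\bigl(\tfrac52\kappa\sigma+o(1)\bigr)NL .
\end{equation}

For $S_2$ and $S_3$ we apply Proposition \ref{sector} in the sector $|\arg z|\le\pi/4$. The functions $tg_\nu^\flat$ are $O(t)$ there. By \eqref{sec2}, each term of $S_2$ is $O(L^3)$, and so
\begin{equation}\label{S2}
S_2\ll N .
\end{equation}

By \eqref{sec1} and Lemma \ref{split}(ii), $\|H_N(g_\nu^\flat)\|_1\ll\nu^{-\sigma}L$. If $\nu>N_2$ and $|z|\le5N$, then $\mu_\nu r(z)\ll L^{3/4}$. For such $\nu$, \eqref{sec1} and Lemma \ref{split}(i) give
\[
\|H_N(g_\nu)\|_1\ll\nu^{-\sigma}L\exp(O(L^{3/4})).
\]
Since $\sigma>1$, we obtain
\begin{equation}\label{S3}
S_3\le tN^{o(1)}\sum_{\nu>N_1}\nu^{-\sigma}=N^{1-0.01\sigma+o(1)}\ll N .
\end{equation}

By \eqref{kappa}, $\frac52\kappa<0.95$. So \eqref{S1}--\eqref{S3} give $V(tH_N(T))\le0.95\,\sigma NL$ for large $N$. Lemma \ref{matrix}(i) now yields \eqref{small} with $\delta=0.04\sigma$.
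\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1), and let $q$ be a denominator of $\xi$. By \eqref{tails}, all the numbers $qT_n$ are integers. By Theorems \ref{thmI} and \ref{thmII}, the integer $\det H_N(qT)$ has modulus at most $q^NN^{-\delta N}$ for large $N$, so it vanishes for all large $N$. By Lemma \ref{rational}(i), $\sum qT_nz^n$ is rational.

For both types $|a_n|\le e^{o(n)}$, and hence $|T_n|\le e^{o(n)}$. So this series converges for $|z|<1$. By Lemma \ref{rational}(iii), $T_n$ agrees with a quasi-polynomial $Q$ for large $n$. Since $a_n=bnT_{n-1}-T_n$, we obtain (2).

Conversely, (2) says that for large $n$
\[
\frac{a_n}{b^nn!}=\frac{Q(n-1)}{b^{n-1}(n-1)!}-\frac{Q(n)}{b^nn!}.
\]
The series then telescopes to a rational number.
\end{proof}

\section{Applications}

Condition (2) of Theorem \ref{main} implies that $a_n$ itself is eventually a quasi-polynomial. This is the only consequence of (2) that we will need.

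\subsection{Some corollaries of Theorem \ref{main}}\mbox{}

\begin{Theorem}\label{floor}
Let $f$ be admissible and real on $[n_0,\infty)$, and suppose that $(f(n))_{n\ge n_0}$ is not polynomially bounded. Then $\sum_{n\ge n_0}\lfloor f(n)\rfloor/n!$ is irrational.
\end{Theorem}

\begin{proof}
The sequence $\lfloor f(n)\rfloor$, extended by zero to $n<n_0$, is of smooth type and is not eventually a quasi-polynomial.
\end{proof}

The next corollary contains Theorem \ref{old1}. Its case $\beta=3/2$ is the series \eqref{HTseries}.

\begin{Corollary}
Let $\mathcal F$ consist of the functions
\[
x^\alpha,\qquad\exp(\log^\beta x),\qquad\exp(x^\gamma),\qquad\exp(\sqrt x\,\log^\eta x),
\]
where $\alpha$ is a positive non-integer, $\beta>1$, $0<\gamma\le1/2$ and $0<\eta<1/2$. Then the numbers $1$, $e$ and $\sum_{n\ge1}\lfloor f(n)\rfloor/n!$ $(f\in\mathcal F)$ are linearly independent over $\mathbb Q$.
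\end{Corollary}

\begin{proof}
All functions in $\mathcal F$ are admissible on the sector with $x_0=2$ and $\theta_0=\pi/4$. As $e$ is irrational, a non-trivial relation would give a sequence
\[
a_n=c_0+c_1\lfloor f_1(n)\rfloor+\dots+c_k\lfloor f_k(n)\rfloor
\]
with $\sum a_n/n!\in\mathbb Q$. Here $k\ge1$, the $f_i\in\mathcal F$ are distinct, the $c_i$ are integers and $c_1\cdots c_k\ne0$.

This sequence is of smooth type, so it is eventually a quasi-polynomial. On the other hand, $a_n\sim c_if_i(n)$ for the fastest growing $f_i$. No member of $\mathcal F$ is asymptotic to a polynomial along an arithmetic progression, so we have a contradiction.
\end{proof}

\subsection{Partitions}\mbox{}

Besides $p(n)$ we consider the number $\overline p(n)$ of overpartitions of $n$. The generating functions are
\[
\sum_{n\ge0}p(n)z^n=\prod_{i\ge1}\frac1{1-z^i},\qquad
\sum_{n\ge0}\overline p(n)z^n=\prod_{i\ge1}\frac{1+z^i}{1-z^i}.
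\]
For $\mu>0$ let
\begin{equation}\label{Phi}
\Phi_\mu(z)=\frac d{dz}\,\frac{\sinh(\mu\sqrt z)}{\sqrt z}=\frac{\mu^3}8\int_{-1}^1(1-s^2)\cosh(s\mu\sqrt z)\,ds .
\end{equation}
The second equality is checked by comparing Taylor coefficients. It shows that $\Phi_\mu$ is entire and that $|\Phi_\mu(z)|\le\mu^3e^{\mu r(z)}$.

\begin{Lemma}[Rademacher \cite{Ra}, Zuckerman \cite{Zuc}]\label{exact}
There are complex numbers $\omega_{h,k}$ and $\omega'_{h,k}$ of modulus $1$ such that, for all $n\ge1$,
\begin{align*}
p(n)&=\frac1{\pi\sqrt2}\sum_{k\ge1}\sqrt k\sum_{\substack{0\le h<k\\(h,k)=1}}\omega_{h,k}\,e^{-2\pi inh/k}\,\Phi_{\pi\sqrt{2/3}/k}\bigl(n-\tfrac1{24}\bigr),\\
\overline p(n)&=\frac1{2\pi}\sum_{\substack{k\ge1\\k\ \mathrm{odd}}}\sqrt k\sum_{\substack{0\le h<k\\(h,k)=1}}\omega'_{h,k}\,e^{-2\pi inh/k}\,\Phi_{\pi/k}(n).
\end{align*}
\end{Lemma}

\begin{Theorem}\label{partitions}
Let $E(z)$ be either $\sum_{n\ge0}p(n)z^n/n!$ or $\sum_{n\ge0}\overline p(n)z^n/n!$, and let $b$ be a non-zero integer. Then the numbers $1$, $e^{1/b}$ and $E^{(j)}(1/b)$ $(j\ge0)$ are linearly independent over $\mathbb Q$.
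\end{Theorem}

\begin{proof}
We begin with $p(n)$. We have $E^{(j)}(z)=\sum_{n\ge0}p(n+j)z^n/n!$, and $e^{1/b}$ is irrational. So a non-trivial relation gives integers $c,c_0,\dots,c_J$, with $c_J\ne0$, for which
\[
a_n=c+\sum_{j=0}^Jc_j\,p(n+j)
\]
satisfies $\sum a_n/(b^nn!)\in\mathbb Q$.

We check that $(a_n)$ is of Rademacher type. Number the pairs $(h,k)$ of Lemma \ref{exact} by $\nu=1,2,\dots$, in order of increasing $k$. The number of pairs with second entry at most $k$ is asymptotic to $3k^2/\pi^2$, so $\nu\sim3k^2/\pi^2$. Put $\zeta_\nu=e^{-2\pi ih/k}$, $\mu_\nu=\pi\sqrt{2/3}/k$ and
\[
\psi_\nu(z)=\frac{\omega_{h,k}\sqrt k}{\pi\sqrt2}\sum_{j=0}^Jc_j\,\zeta_\nu^{\,j}\,\Phi_{\mu_\nu}\bigl(z+j-\tfrac1{24}\bigr).
\]
Since $\zeta_1=1$, we can add the constant $c$ to $\psi_1$, and then $a_n=\sum_\nu\zeta_\nu^{\,n}\psi_\nu(n)$. By \eqref{Phi} and \eqref{r},
\[
\psi_\nu(z)\ll k^{-5/2}e^{\mu_\nu r(z)}\ll\nu^{-5/4}e^{\mu_\nu r(z)}.
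\]
Moreover $\nu\mu_\nu^2\to2$. As $2\le\frac52\cdot\frac54$, Definition \ref{defR} is satisfied with $\sigma=5/4$.

By Theorem \ref{main}, $(a_n)$ is polynomially bounded. Hence, for some $d$,
\[
\Bigl(\sum_{j=0}^Jc_jx^{-j}\Bigr)\sum_{n\ge0}p(n)x^n=\sum_{n\ge1}(a_n-c)x^n+O(1)\ll(1-x)^{-d}\qquad(x\to1^-).
\]
The first factor on the left vanishes to at most finite order at $x=1$. For every $l$, the second is at least $\prod_{i\le l}(1-x^i)^{-1}\ge(1-x)^{-l}/l!$. This is a contradiction.

For $\overline p(n)$ only odd $k$ occur, so $\nu\sim2k^2/\pi^2$, while $\mu_\nu=\pi/k$. Thus again $\nu\mu_\nu^2\to2$ and $\sigma=5/4$. Since $\overline p(n)\ge p(n)$, the rest of the argument is unchanged.
\end{proof}

\subsection{Sharpness of the growth condition}\mbox{}

At the order $\sqrt{x\log x}$ there are enough entire functions to make any factorial series rational. We construct them by successive interpolation. Our peak functions combine a few exact zeros with a damping factor, a device familiar from polynomial approximation on the integers (cf.\ \cite{KLS}).

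\begin{Theorem}\label{sharp}
There is an absolute constant $C$ with the following property. Let $(y_n)_{n\ge1}$ be a real sequence for which $\sum y_n/n!$ converges. Then there is an entire function $h$, real on $\mathbb R$, such that
\[
\max_{|z|\le R}|h(z)|\le\exp(C\sqrt{R\log R})\quad(R\ge3)
\qquad\text{and}\qquad
\sum_{n\ge1}\frac{\lfloor y_n+h(n)\rfloor}{n!}\in\mathbb Z .
\]
\end{Theorem}

\begin{proof}
For an integer $j\ge0$ let $J=J_j=\lceil10\log(j+2)\rceil$, so that $2^{-J}\le(j+2)^{-6}$. Define
\[
\varphi_j(z)=\left(\frac{\sin\bigl(2\sqrt{(j-z)/J}\bigr)}{2\sqrt{(j-z)/J}}\right)^{J}\ \prod_{l=1}^J\cos\Bigl(\frac\pi2\sqrt{\frac{j-z}l}\Bigr).
\]
This function is entire and real on $\mathbb R$. It equals $1$ at $j$ and vanishes at $j-1,\dots,j-J$.

We have $|\cos w|\le e^{|\Im w|}$, $|w^{-1}\sin w|\le\min(1,|w|^{-1})e^{|\Im w|}$ and $|\Im\sqrt{j-z}|=r(z-j)$. Together with $\sum_{l\le J}l^{-1/2}\le2\sqrt J$, these give
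\begin{equation}\label{peak}
|\varphi_j(z)|\le e^{6\sqrt J\,r(z-j)}\cdot
\begin{cases}
(j+2)^{-6}&\text{if }|z-j|\ge J,\\
1&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $|\varphi_j(n)|\le(j+2)^{-6}$ for all integers $n<j$.

Put $Y_n=n!\sum_{m>n}y_m/m!$, so that $y_n=nY_{n-1}-Y_n$. Choose $c_0,c_1,\ldots\in[0,1)$ one after another so that
\[
u_n=Y_n+\sum_{j\le n}c_j\varphi_j(n)
\]
is an integer for every $n\ge0$. Let $g=\sum_{j\ge0}c_j\varphi_j$.

To estimate $g$, let $|z|\le R$ with $R$ large. If $j\le2R$, then $J_j\,r(z-j)^2\ll R\log R$ by \eqref{r}. If $j>2R$, then $|z-j|\ge j/2\ge J_j$ and
\[
r(z-j)^2=\frac{(\Im z)^2}{2(|z-j|+j-\Re z)}\le\frac{R^2}{2j},
\]
so again $J_j\,r(z-j)^2\ll R\log R$. By \eqref{peak}, the series for $g$ converges locally uniformly, and $|g(z)|\le\exp(O(\sqrt{R\log R}))$. Hence
\[
h(z)=zg(z-1)-g(z)+\tfrac12
\]
is entire and has the required growth.

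Finally,
\[
|Y_n+g(n)-u_n|\le\sum_{j>n}(j+2)^{-6}\le\tfrac15(n+2)^{-5}.
\]
So $y_n+h(n)$ differs from $nu_{n-1}-u_n+\frac12$ by less than $\frac12$, and $\lfloor y_n+h(n)\rfloor=nu_{n-1}-u_n$ for $n\ge1$. Since $u_n/n!\to0$, the series telescopes to $u_0$.
\end{proof}

\begin{Remark}
Take $y_n=\exp(2C\sqrt{n\log n})$ and $f(z)=\exp(2C\sqrt{z\log z})+h(z)$. Then $f(n)\sim y_n$ and $M_f(x)=O(\sqrt{x\log x})$, but $\sum\lfloor f(n)\rfloor/n!$ is an integer. So the growth condition in Theorem \ref{floor} cannot be relaxed. For $1/2<\gamma<1$, the irrationality of $\sum\lfloor\exp(n^\gamma)\rfloor/n!$ therefore cannot follow from analyticity and growth alone. We do not decide it.
\end{Remark}

\subsection{Distance to the nearest integer}\mbox{}

Here we apply Proposition \ref{ellipse} to short stretches of a sequence, as is done in Pisot's lower bounds for $\|\lambda\theta^n\|$ (see \cite[Ch.~I]{Sa}).

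\begin{Theorem}\label{modone}
Let $f$ be holomorphic on a sector and real on its real points, with $M_f(x)=o(\sqrt x)$. If $(f(n))$ is not polynomially bounded, then
\[
\limsup_{n\to\infty}M_f(2n)\,\|f(n)\|>0 .
\]
\end{Theorem}

\begin{proof}
Suppose that $M_f(2n)\|f(n)\|\to0$. Let $u_n$ be an integer nearest to $f(n)$, with $u_n=0$ for $n$ outside the sector. Define $D(m,N)$ as in Lemma \ref{rational}.

Let $m$ be large and $N=o(m)$. Then $\mathcal E_2(m,N)$ lies in the sector and in the disc $|z|\le2m-2$. By Proposition \ref{ellipse}, the matrix $F=(f(m+i+j))_{0\le i,j<N}$ satisfies
\[
V(4F)\le C_0\bigl(M_f(2m-2)^2+\log^2(2N)\bigr)
\]
with an absolute constant $C_0$. Put $N_m=\lceil2C_0M_f(2m)^2\rceil$. This sequence is non-decreasing, tends to infinity and is $o(m)$.

Let $N_{m-1}\le N\le N_m+1$. Then $V(4F)\le N/2+o(N)$ as $m\to\infty$. The entries of $G=(u_{m+i+j})_{0\le i,j<N}-F$ are $o(1/M_f(2m))=o(N^{-1/2})$, so $V(4G)\le4\sqrt N\|G\|_2=o(N)$. By Lemma \ref{matrix}, $|D(m,N)|\le4^{-N}e^{N/2+o(N)}$. Hence there is an $m_0$, with $N_*:=N_{m_0}\ge2$, such that
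\begin{equation}\label{zeros}
D(m,N)=0\qquad(m\ge m_0,\ N_{m-1}\le N\le N_m+1).
\end{equation}

We claim that $D(m,N)=0$ whenever $m\ge m_0$ and $N_*\le N\le N_m+1$. For $m=m_0$ this is contained in \eqref{zeros}. If it holds for $m$, then Lemma \ref{rational}(iv) gives $D(m+1,N)=0$ for $N_*\le N\le N_m$, and \eqref{zeros} covers the remaining values of $N$. This proves the claim.

In particular, $D(m,N_*)=0$ for all $m\ge m_0$. By Lemma \ref{rational}(ii) and (iii), $(u_n)$ is eventually a quasi-polynomial. Then $(f(n))$ is polynomially bounded, contrary to the hypothesis.
\end{proof}

Theorem \ref{modone-intro} follows, because $M_f(x)\ll\log^\beta x$ for $f(z)=\alpha\exp(\log^\beta z)$, and $M_f(x)\ll x^\gamma$ for $f(z)=\alpha\exp(z^\gamma)$.

\end{document}
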